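\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the size of Cantor attractors of interval translation maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study attractors of double rotations, the maps which rotate two complementary arcs of the circle by different angles. We prove that for every $m\in[0,1)$, arbitrarily close to any rigid rotation, there is a uniquely ergodic double rotation whose attractor is a Cantor set of Lebesgue measure $m$ and Hausdorff dimension $1$. In particular, an interval translation map with a Cantor attractor can have an absolutely continuous invariant measure, and three branches suffice for this. The case $m=0$ answers in the negative a question of Bruin and Troubetzkoy from 2003 on the Hausdorff measure of the attractor.
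\end{abstract}

\maketitle

\section{Introduction}

Non-invertible piecewise isometries of an interval have been studied since the 1990s, both as an extension of interval exchange transformations and for their links with foliations and group actions on trees (see e.g.\ \cite{AFHS,BK,BC,BT,DSvS,Kr,Le,ST,SIA,Vo}). Unlike interval exchanges, these maps lose Lebesgue measure under iteration. We are interested in how much of it must be lost.

An \emph{interval translation map} (ITM) with $r$ branches is a map $T$ of $I=[0,1)$ into itself which is a translation on each of $r$ half-open intervals forming a partition of $I$. Its \emph{attractor} is the set
\[
\Omega=\bigcap_{n\ge0}T^n(I).
\]
The map is of \emph{finite type} if the decreasing sequence $T^n(I)$ stabilizes, and of \emph{infinite type} otherwise. In the first case, $\Omega$ is a finite union of intervals on which $T$ acts as an interval exchange. In the second, $\overline\Omega$ is a Cantor set, possibly together with finitely many intervals (see \cite{ST} and \cite[Lemma 2.1]{DSvS}). Maps with two branches are always of finite type. The simplest family containing maps of infinite type was introduced by Suzuki, Ito and Aihara \cite{SIA}. We identify the circle $\T=\R/\Z$ with $[0,1)$.

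\begin{defn}
The \emph{double rotation} with parameters $p=(\alpha,c,\eps)\in\T\times(0,1)\times\T$ is the map
\[
D_p\colon\T\to\T,\qquad
D_p(x)=\begin{cases}x+\alpha+\eps&\text{for }x\in[0,c)\\ x+\alpha&\text{for }x\in[c,1).\end{cases}
\]
For $\eps=0$ it is a \emph{rigid rotation}.
\end{defn}

The first ITM of infinite type was found by Boshernitzan and Kornfeld \cite{BK}, who conjectured that such maps are exceptional. Much of the later work concerns this conjecture. For instance, almost every double rotation and almost every ITM with three branches is of finite type \cite{AFHS,BC,Vo}, and for every $r$ the maps of finite type contain an open and dense set of parameters \cite{DSvS}.

Less is known about the size of the attractor in the infinite type case. In the example from \cite{BK} it has Hausdorff dimension $0.6635\ldots$. Bruin and Troubetzkoy included this example in a two-parameter family. They showed that every Cantor attractor in that family has upper box dimension at most $0.84955\ldots$, and that Hausdorff dimension $0$ occurs \cite[Theorem 10]{BT}. For general ITMs they proved that the Hausdorff measure $H_d$ on $\overline\Omega$, where $d=\dim_H\overline\Omega$, is invariant. They left open whether
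\begin{equation}\label{eq:BT}
0<H_d(\overline\Omega)<\infty,
\end{equation}
noting that this fails for trivial reasons when $d=0$ (see \cite[Theorem 2]{BT} and the remark following it).

The case $d=1$ is of particular interest, because $\Omega$ has positive Lebesgue measure if and only if $T$ has an absolutely continuous invariant probability measure. To our knowledge, it has remained unknown whether a Cantor attractor of an ITM can have positive measure, or even Hausdorff dimension~$1$.

In this paper we show that it can, and that its measure can be any number in $[0,1)$. Instead of renormalizing a given map, we build one by fast approximation, in the spirit of Anosov and Katok \cite{AK}. We alternate two operations, each of which turns a double rotation into another one. The first makes the points of the arc $[0,c)$ skip a fixed number of iterates. Its effect on invariant measures is computed from a tower over this arc, as in Kac's lemma. The second inserts gaps along a finite orbit of the rotation by $\alpha$. It is a finite version of Denjoy's blow-up, and it reverses a sequence of collapses of the kind used in the Rips machine. Together they create densely spread gaps in the attractor at a prescribed cost in measure, and they can be repeated indefinitely.

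\begin{rem}
The closest earlier result we know concerns the wider class of systems of partial isometries. Dynnikov and Skripchenko \cite[Theorem 2]{DS1} constructed band complexes of thin type in which almost every leaf has two ends (see also \cite{DS2}). The attractor of an ITM consists of the points which have an infinite backward orbit, so their property is analogous to positivity of the measure of $\Omega$. Their examples come from products of matrices describing the Rips machine, and are given by systems of partial isometries rather than by a single map. We do not use their construction.
\end{rem}

\section{Results}

We write $\PP=\T\times(0,1)\times\T$ for the parameter space, equipped with the maximum metric, and
\[
\Omega_p=\bigcap_{n\ge0}D_p^n(\T)
\]
for the attractor of $D_p$. The Lebesgue measure is denoted by $\Leb$ or $|\cdot|$. The symbols $\{x\}$ and $\|x\|$ stand for the fractional part of $x$ and its distance to $\Z$. Our main result is the following.

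\begin{thm}\label{thm:main}
Let $m\in[0,1)$. Every neighbourhood of every point $(\alpha,c,0)\in\PP$ contains a parameter $p$ with the following properties.
\begin{enumerate}
\item[(a)] The set $\overline\Omega_p$ is a Cantor set, $|\overline\Omega_p|=|\Omega_p|=m$ and $\dim_H\Omega_p=1$.
\item[(b)] The map $D_p$ has a unique invariant Borel probability measure $\mu$, and
\[
\frac1n\sum_{k=0}^{n-1}\delta_{D_p^k(x)}\to\mu\quad\text{weakly, for every }x\in\T.
\]
\item[(c)] If $m>0$, then $\mu=\frac1m\Leb|_{\Omega_p}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:itm}
For every $r\ge3$ and $m\in[0,1)$ there is an ITM with exactly $r$ branches which has the properties \textup{(a)--(c)}.
\end{cor}

\begin{rem}
The bound $r\ge3$ is optimal, since ITMs with two branches are of finite type. The range of $m$ is also optimal, since a Cantor set in $[0,1]$ has measure smaller than $1$.
\end{rem}

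\begin{rem}
For $m=0$ we obtain $d=1$ and $H_d(\overline\Omega)=0$. Hence \eqref{eq:BT} can fail in positive dimension. For $m>0$, all orbits are distributed according to an absolutely continuous measure with nowhere dense support. In particular, its density does not agree almost everywhere with a function of bounded variation, in contrast to the classical case of piecewise affine expanding maps.
\end{rem}

\section{Preliminaries}

The proofs use four classical facts. For finite Borel measures $\nu,\nu'$ on $\T$ we set
\[
d(\nu,\nu')=\sup\{|\nu(J)-\nu'(J)|: J\subset\T\text{ is an arc}\}.
\]

\begin{thm}[{\bf Weyl's theorem}]\label{thm:weyl}
If $\alpha$ is irrational, then $d\big(\frac1t\sum_{j=0}^{t-1}\delta_{j\alpha},\Leb\big)\to0$ as $t\to\infty$.
\end{thm}

\begin{thm}[{\bf Numbers equivalent to the golden mean}]\label{thm:golden}
If all but finitely many partial quotients of $\alpha$ are equal to $1$, then $\liminf_{k\to\infty}k\|k\alpha\|=1/\sqrt5$. Such numbers are dense in $\T$.
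\end{thm}

\begin{thm}[{\bf Mapping theorem}]\label{thm:map}
Let $\nu_j\to\nu$ weakly, and let $f_j,f$ be uniformly bounded Borel functions on $\T$. Suppose that for $\nu$-almost every $x$ we have $f_j(x_j)\to f(x)$ whenever $x_j\to x$. Then $\int f_j\,d\nu_j\to\int f\,d\nu$.
\end{thm}

Applied to indicators of arcs with convergent endpoints, this shows that weak convergence to a non-atomic measure implies convergence in the metric $d$.

\begin{thm}[{\bf Mass distribution principle}]\label{thm:mass}
If $\mu$ is a probability measure with $\mu(J)\le C|J|^\gamma$ for all arcs $J$, then every Borel set of full $\mu$-measure has Hausdorff dimension at least $\gamma$.
\end{thm}

These can be found in \cite[Chapters 1--2]{KN}, \cite[Chapter I]{Ca}, \cite[Theorem 5.5]{Bi} and \cite[Section 4.1]{Fa}, respectively.

\section{Proofs}

The parameter in Theorem~\ref{thm:main} will be a limit of parameters whose attractors are finite unions of arcs. We need to control the measure of the attractor, the arcs it contains and the invariant measures. Let $\MM_p$ be the set of finite $D_p$-invariant Borel measures, including the zero measure, and put
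\[
\lambda_p=\Leb|_{\Omega_p},\qquad \ell(p)=\sup\{|J|:J\text{ is an arc contained in }\Omega_p\}.
\]
We begin with some general properties. They are essentially known (cf.\ \cite[Theorem 2]{BT}, \cite[Lemma 2.1]{DSvS} and \cite{Kr}), and we include short proofs.

\begin{lem}\label{lem:basic}
The following hold for $p\in\PP$.
\begin{enumerate}
\item[(a)] We have $D_p(\Omega_p)=\Omega_p$ and $\lambda_p\in\MM_p$. Every measure in $\MM_p$ is concentrated on $\Omega_p$.
\item[(b)] We have $|\overline\Omega_p|=|\Omega_p|$, and every open arc contained in $\overline\Omega_p$ is contained in $\Omega_p$.
\item[(c)] The function $p\mapsto|\Omega_p|$ is upper semicontinuous.
\item[(d)] The set $\MM_p$ contains a probability measure. If $D_p$ has no periodic points, then $\Omega_p$ has no isolated points, and every weak limit point of the measures $\frac1n\sum_{k<n}\delta_{D_p^k(x)}$ is invariant, for every $x$.
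\end{enumerate}
\end{lem}

\begin{proof}
Write $p=(\alpha,c,\eps)$, $D=D_p$ and $\Omega=\Omega_p$.

(a) Clearly $D(\Omega)\subset\Omega$. A point of $\Omega$ has a preimage in each of the decreasing sets $D^n(\T)$, and it has at most two preimages. Hence one of them lies in $\Omega$. The measure $D_*\lambda_p$ has density $y\mapsto\#(D^{-1}(y)\cap\Omega)\ge\one_\Omega(y)$ and total mass $|\Omega|$, so it equals $\lambda_p$. Finally, an invariant measure is concentrated on $D^n(\T)$ for every $n$.

(b), (c) Let $E_1=[0,c)$ and $E_0=[c,1)$. Splitting points according to their itineraries, we get
\[
D^n(\T)=\bigcup_{w\in\{0,1\}^n}\ \bigcap_{k=0}^{n-1}\big(E_{w_k}+(n-k)\alpha+(w_k+\dots+w_{n-1})\eps\big).
\]
Thus $|D^n(\T)|$ depends continuously on $p$, and $|\Omega|=\inf_n|D^n(\T)|$ is upper semicontinuous. Moreover, both $D^n(\T)$ and its complement are finite unions of arcs of the form $[u,v)$. So the closure of $D^n(\T)$ has the same measure as $D^n(\T)$, and every open arc in this closure lies in $D^n(\T)$. This gives (b).

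(d) A periodic orbit carries an invariant probability measure, so assume there is none. Let $\nu$ be a limit point of the empirical measures of an orbit. Suppose $\nu(\{b\})>1/K$ for some $b\in\{0,c\}$ and some integer $K\ge1$. Then every neighbourhood of $b$ contains a pair of points $y,D^k(y)$ with $1\le k\le K$. The difference $D^k(y)-y$ lies in the finite set $\{k\alpha+j\eps:0\le j\le k\le K\}$, so it vanishes if the neighbourhood is small. This is a contradiction. Hence $D$ is continuous $\nu$-almost everywhere, and $\nu$ is invariant by Theorem~\ref{thm:map}.

Now suppose $x_0\in\Omega$ is isolated. By (a) there are $x_n\in\Omega$ with $D(x_{n+1})=x_n$, and these points are distinct. Let $r_n$ be the largest number such that $(x_n,x_n+r_n)$ is disjoint from $\Omega$. Let $\rho_n>0$ be the distance from $x_n$ to the first point of $\{0,c\}$ strictly to its right. Since $D(\Omega)\subset\Omega$, we have $r_{n+1}\ge\min(r_n,\rho_{n+1})$, so all $r_n$ are positive. If $r_{n+1}<r_n$, then $r_{n+1}\ge\rho_{n+1}$, so $x_{n+1}$ is the last point of $\Omega$ before $0$ or before $c$. This happens for at most two values of $n$. Therefore $\inf_n r_n>0$, which is impossible because the arcs $(x_n,x_n+r_n)$ are pairwise disjoint.
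\end{proof}

The next definition lists the properties shared by the two operations described in the introduction.

\begin{defn}
Let $U\subset\PP$ be open. A continuous map $\Psi\colon U\to\PP$ is \emph{admissible} if there are bijections $A_p\colon\MM_p\to\MM_{\Psi(p)}$, $p\in U$, commuting with multiplication by non-negative constants, such that for every $p\in U$:
\begin{enumerate}
\item[(A1)] $A_p\lambda_p=\lambda_{\Psi(p)}$;
\item[(A2)] if $p_j\to p$, $\nu_j\in\MM_{p_j}$ and $\nu_j\to\lambda_p$ weakly, then $A_{p_j}\nu_j\to\lambda_{\Psi(p)}$ weakly;
\item[(A3)] $\ell(\Psi(p))\le\ell(p)$.
\end{enumerate}
\end{defn}

The identity is admissible, and so are compositions of admissible maps and their restrictions to open sets. We call $q=(\alpha,c,0)\in\PP$ an \emph{irrational rotation} if $\alpha$ is irrational. In this case $\lambda_q=\Leb$.

\begin{lem}\label{lem:near}
Let $\Psi$ be admissible on a neighbourhood of an irrational rotation $q$, and assume $M=|\Omega_{\Psi(q)}|>0$. Then for every $\gamma>0$, all $p$ close enough to $q$ satisfy
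\[
\big||\Omega_{\Psi(p)}|-M|\Omega_p|\big|\le\gamma
\qquad\text{and}\qquad
d\big(\mu,\tfrac1M\lambda_{\Psi(q)}\big)\le\gamma
\]
for every probability measure $\mu\in\MM_{\Psi(p)}$.
\end{lem}

\begin{proof}
Let $p_j=(\alpha_j,c_j,\eps_j)\to q$ and let $\nu_j\in\MM_{p_j}$ be probability measures. For $k\in\Z\setminus\{0\}$, invariance gives
\[
\big|1-e^{2\pi ik\alpha_j}\big|\,\Big|\int e^{2\pi ikx}\,d\nu_j(x)\Big|\le2\pi|k|\,\|\eps_j\|\to0.
\]
The first factor has a positive limit, so $\nu_j\to\Leb=\lambda_q$ weakly. By (A2), $A_{p_j}\nu_j\to\lambda_{\Psi(q)}$, and in particular the total masses of these measures tend to $M$. Every probability measure in $\MM_{\Psi(p_j)}$ is a multiple of $A_{p_j}\nu_j$ for a suitable $\nu_j$. Since $\lambda_{\Psi(q)}$ is non-atomic, the second inequality follows.

For the first one, take $\nu_j=\lambda_{p_j}/|\Omega_{p_j}|$ when $|\Omega_{p_j}|>0$. By (A1), the mass of $A_{p_j}\nu_j$ is then $|\Omega_{\Psi(p_j)}|/|\Omega_{p_j}|$. When $|\Omega_{p_j}|=0$, we have $|\Omega_{\Psi(p_j)}|=0$, again by (A1).
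\end{proof}

The following lemma is the inductive step of the construction.

\begin{lem}\label{lem:key}
Let $q=(\alpha_0,c_0,0)\in\PP$, $\theta\in(0,\frac14]$ and $\kappa>0$. Then there are an irrational rotation $q'$ and an admissible map $\Phi$ on a neighbourhood $U$ of $q'$ such that
\[
\dist(\Phi(p),q)<\kappa\quad\text{and}\quad\ell(\Phi(p))<\kappa\quad\text{for all }p\in U,
\qquad
\Big||\Omega_{\Phi(q')}|-\frac1{1+\theta}\Big|<\kappa.
\]
\end{lem}

We postpone its proof and first deduce the results of Section~2.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The given neighbourhood contains an irrational rotation $q_0$. Set
\[
a_n=m+(1-m)\big(\tfrac9{10}\big)^n\quad\text{for }n\ge-1,\qquad e_n=2^{-n^2}\quad\text{for }n\ge0.
\]
The sequence $a_n$ decreases strictly to $m$, with $a_0=1$ and $a_{n+1}\ge\frac9{10}a_n$.

We construct irrational rotations $q_n$ and admissible maps $\Psi_n$, defined near $q_n$, such that the points $p_n=\Psi_n(q_n)$ and the numbers $m_n=|\Omega_{p_n}|$ satisfy
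\begin{equation}\label{eq:mn}
a_{n+1}<m_n<a_{n-1}.
\end{equation}
We start with $\Psi_0=\mathrm{id}$ on the given neighbourhood, so that $m_0=1$.

Suppose $q_n$ and $\Psi_n$ are constructed, and let $\mu_n=\lambda_{p_n}/m_n$. By Lemma~\ref{lem:near} and continuity, there is a compact ball $B_n$ centred at $q_n$, contained in the domain of $\Psi_n$, such that for every $p\in K_n:=\Psi_n(B_n)$,
\begin{equation}\label{eq:Kn}
\dist(p,p_n)\le2^{-n},\qquad|\Omega_p|\le m_n+2^{-n},\qquad d(\mu,\mu_n)\le e_n,
\end{equation}
where $\mu$ is any probability measure in $\MM_p$. Put $\theta=m_n/a_{n+1}-1$. By \eqref{eq:mn} we have $0<\theta<(\frac{10}9)^2-1<\frac14$. Apply Lemma~\ref{lem:key} to $q_n$ and $\theta$, with $\kappa$ smaller than $1/(n+1)$ and than the radius of $B_n$. This gives $q'$ and $\Phi$, and we set
\[
q_{n+1}=q',\qquad\Psi_{n+1}=\Psi_n\circ\Phi.
\]
As $\kappa\to0$, we have $\Phi(q')\to q_n$ and $|\Omega_{\Phi(q')}|\to1/(1+\theta)$. Hence, by Lemma~\ref{lem:near} applied to $\Psi_n$,
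\[
m_{n+1}=|\Omega_{\Psi_n(\Phi(q'))}|\to\frac{m_n}{1+\theta}=a_{n+1}.
\]
We fix $\kappa$ so small that \eqref{eq:mn} holds for $n+1$. This completes the induction. The image of $\Psi_{n+1}$ lies in $K_n$, so $K_{n+1}\subset K_n$. Moreover, by (A3) for $\Psi_n$ and the bound on $\ell$ in Lemma~\ref{lem:key},
\begin{equation}\label{eq:ell}
\ell(p)\le\frac1{n+1}\quad\text{for }p\in K_{n+1}.
\end{equation}

Let $p$ be a point in the intersection of the compact sets $K_n$. It lies in the given neighbourhood. By \eqref{eq:Kn} we have $p_n\to p$, and by \eqref{eq:mn} we have $m_n\to m$. Lemma~\ref{lem:basic}(c) gives $|\Omega_p|\ge m$, while \eqref{eq:Kn} gives $|\Omega_p|\le m$. By \eqref{eq:ell} and Lemma~\ref{lem:basic}(b), the set $\overline\Omega_p$ has empty interior and measure $m$.

By Lemma~\ref{lem:basic}(d), there is a probability measure $\mu\in\MM_p$. It is unique, because \eqref{eq:Kn} shows that any such measure is the limit of $\mu_n$. Note that $\mu_n\le\Leb/m_n$ and $m_n>a_{n+1}\ge(\frac9{10})^{n+1}$. If $J$ is an arc with $e_n\le|J|<e_{n-1}$, then
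\[
\mu(J)\le\mu_n(J)+e_n\le2\big(\tfrac{10}9\big)^{n+1}|J|,
\qquad n<1+\sqrt{\log_2(1/|J|)}.
\]
Consequently, for every $\gamma<1$ there is $C$ such that $\mu(J)\le C|J|^\gamma$ for all arcs $J$. Since $\mu(\Omega_p)=1$, Theorem~\ref{thm:mass} yields $\dim_H\Omega_p=1$.

The same estimate shows that $\mu$ has no atoms, so by uniqueness $D_p$ has no periodic points. By Lemma~\ref{lem:basic}(d), the set $\overline\Omega_p$ is perfect, and all limit points of empirical measures are equal to $\mu$. This proves (a) and (b). Finally, if $m>0$, then $\lambda_p/m$ is an invariant probability measure by Lemma~\ref{lem:basic}(a), which gives (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:itm}]
Take $p=(\alpha,c,\eps)$ from Theorem~\ref{thm:main}. Since $\Omega_p\ne\T$, we have $\eps\ne0$, and the set $D_p(\T)$ misses an open arc. Cut the circle at a point of this arc other than $0$ and $c$. The cut point has no preimages, so we obtain an ITM $T$ with exactly three branches. It has the required properties, and $T(I)$ misses an interval $[0,\eta)$ contained in the domain of the first branch.

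For $r>3$, choose $r-3$ short consecutive intervals at the left end of $[0,\eta)$. Redefine $T$ on them by translations, distinct from each other and from the first branch, which map them into $T(I)$. The new map $T'$ has $r$ branches, satisfies $T'(I)\subset T(I)$ and agrees with $T$ on $T(I)$. Hence $T^{n+1}(I)\subset(T')^n(I)\subset T^n(I)$, so the two maps have the same attractor and the same invariant measures. After its first step, every $T'$-orbit is a $T$-orbit.
\end{proof}

It remains to prove Lemma~\ref{lem:key}. We introduce the two operations in turn. The first one changes the shift $\eps$ by a multiple of $\alpha$.

\begin{lem}[Skipping]\label{lem:skip}
For $s\ge1$, let $U_s$ be the set of $p=(\alpha,c,\eps)\in\PP$ such that $\|\eps+k\alpha\|>c$ for $1\le k\le s$ and every forward orbit of the rotation by $\alpha$ meets $(0,c)$. Then $U_s$ is open, the map
\[
S_s(\alpha,c,\eps)=(\alpha,c,\eps+s\alpha)
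\]
is admissible on $U_s$, and $|\Omega_{S_s(p)}|=|\Omega_p|-s\,|\Omega_p\cap[0,c)|$.
\end{lem}

\begin{proof}
The first condition is open. So is the second, since by compactness it says that finitely many of the open arcs $(0,c)-k\alpha$, $k\ge0$, cover $\T$.

Write $P=[0,c)$, $\tilde p=S_s(p)$, $D=D_p$ and $\tilde D=D_{\tilde p}$. The arcs $P+\eps+k\alpha$, $1\le k\le s$, are disjoint from $P$. Hence $D^k(x)=x+\eps+k\alpha$ for $x\in P$ and $1\le k\le s+1$, and
\begin{equation}\label{eq:jump}
\tilde D=D^{s+1}\ \text{ on }P,\qquad\tilde D=D\ \text{ outside }P.
\end{equation}
It follows that $\tilde D^n(\T)\subset D^n(\T)$ for all $n$. Thus $\Omega_{\tilde p}\subset\Omega_p$, which gives (A3).

For $\nu\in\MM_p$ define
\begin{equation}\label{eq:A}
A_p\nu=\nu-\sum_{k=1}^sD^k_*\pi,\qquad\text{where }\pi=\nu|_P.
\end{equation}
The subtracted measures give no mass to $P$, so $(A_p\nu)|_P=\pi$. In particular, $A_p$ is injective. We claim that $\nu\ge\sum_{k=0}^jD^k_*\pi$ for $0\le j\le s$. This is clear for $j=0$. If it holds for some $j<s$, then applying $D_*$ gives $\nu\ge\sum_{k=1}^{j+1}D_*^k\pi$. The right-hand side gives no mass to $P$, so we may add $\pi$ to it. This proves the claim, and hence $A_p\nu\ge0$.

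By \eqref{eq:jump}, every finite measure $\sigma$ satisfies
\[
\tilde D_*\sigma=D_*\sigma-D_*(\sigma|_P)+D_*^{s+1}(\sigma|_P).
\]
Therefore, if $\nu=\sigma+\sum_{k=1}^sD_*^k(\sigma|_P)$, then
\[
D_*\nu-\nu=\tilde D_*\sigma-\sigma.
\]
This shows that $A_p$ maps $\MM_p$ into $\MM_{\tilde p}$, and that it is onto.

To check (A1), note that $A_p\lambda_p\le\Leb$ is concentrated on $\Omega_{\tilde p}$. Hence $\sigma=\lambda_{\tilde p}-A_p\lambda_p$ is a non-negative $\tilde D$-invariant measure. We have
\[
\sigma(P)=|\Omega_{\tilde p}\cap P|-|\Omega_p\cap P|\le0,
\]
so $\sigma(\tilde D^{-n}(P))=0$ for all $n$. Outside $P$, the map $\tilde D$ is the rotation by $\alpha$, so every $\tilde D$-orbit visits $P$. Thus $\sigma=0$, which is (A1). Taking total masses in \eqref{eq:A} gives the formula for $|\Omega_{\tilde p}|$.

Finally, $D_*^k\pi$ is the translate of $\nu|_{[0,c)}$ by $\eps+k\alpha$. Since $\lambda_p$ has no atoms, (A2) follows from \eqref{eq:A} and Theorem~\ref{thm:map}.
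\end{proof}

The second operation inserts gaps of length $\eps$ at the points $0,-\alpha,\dots,-(t-1)\alpha$. For $t\ge1$, let $V_t\subset\PP$ be the open set of parameters $p=(\alpha,c,\eps)$, with $\alpha$ and $\eps$ represented by real numbers in $(0,1)$, such that
\begin{equation}\label{eq:sep}
c+\eps<\|k\alpha\|\quad\text{for }1\le k\le t.
\end{equation}
For $p\in V_t$, put
\[
Z=\bigcup_{j=0}^{t-1}(-j\alpha+\Z),\qquad\tau=\{t\alpha\},\qquad L=1+t\eps.
\]
Let $N\colon\R\to\Z$ be the function with $N(0)=0$ and $N(y)-N(x)=\#(Z\cap(x,y])$ for $x<y$, and let
\[
h(x)=x+\eps N(x).
\]
Then $h$ is strictly increasing and $h(x+1)=h(x)+L$. The complement of $h(\R)$ is the union of the \emph{gaps} $G_z=[h(z)-\eps,h(z))$, $z\in Z$.

\begin{lem}[Insertion of gaps]\label{lem:insert}
The map
\[
F_t(p)=\Big(\frac{h(\alpha)}L,\ \frac{c-h(-\tau)}L,\ \frac\eps L\Big)
\]
is admissible on $V_t$, and $|\Omega_{F_t(p)}|=|\Omega_p|/L$. Moreover, $\ell(F_t(p))$ is at most the largest distance between consecutive points of $Z$.
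\end{lem}

\begin{proof}
By \eqref{eq:sep}, the points $-j\alpha$, $0\le j\le t$, are distinct modulo $1$. Also, $Z$ is disjoint from $(0,c]$ and from $[\alpha,\alpha+c+\eps]$. In particular, $h(x)=x$ on $[0,c]$. As $h(-\tau)<0$ and $h(-\tau)+L=h(1-\tau)\ge1-\tau>c$, the second coordinate of $F_t(p)$ lies in $(0,1)$. The integers $N(\alpha)$ and $N(-\tau)$ are locally constant on $V_t$, because $\alpha,-\tau\notin Z$ and no point $-j\alpha$ with $1\le j<t$ is an integer. Hence $F_t$ is continuous.

Consider the arc $\hat P=[h(-\tau),c)$ in the circle $\R/L\Z$, and the map
\[
\hat D(y)=y+h(\alpha)+\eps\one_{\hat P}(y)
\]
of this circle. The rescaling $g(y)=(y-h(-\tau))/L$ conjugates $\hat D$ to $D_{F_t(p)}$. We regard $h$ as an injective map $\T\to\R/L\Z$ and claim that
\begin{equation}\label{eq:conj}
\hat D\circ h=h\circ D_p.
\end{equation}

Indeed, the function $N(x+\alpha)-N(x)$ is $1$-periodic and right-continuous. The jumps of its two terms cancel, except for a jump by $+1$ at $-\tau+\Z$ and a jump by $-1$ at $\Z$. Its value at $0$ is $N(\alpha)$. So, with $Q=[-\tau,0)+\Z$,
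\begin{equation}\label{eq:h}
h(x+\alpha)=h(x)+h(\alpha)+\eps\one_Q(x).
\end{equation}
In $\T$, the set $h^{-1}(\hat P)$ is the disjoint union of $Q$ and $[0,c)$. Thus \eqref{eq:h} gives \eqref{eq:conj} outside $[0,c)$. For $x\in[0,c)$, there are no points of $Z$ between $x+\alpha$ and $x+\alpha+\eps$, so
\[
h(x+\alpha+\eps)=h(x+\alpha)+\eps=h(x)+h(\alpha)+\eps=\hat D(h(x)).
\]
This proves \eqref{eq:conj}. In particular, the set $X=h(\T)$ satisfies $\hat D(X)\subset X$.

Next we follow the gaps. Let $z=-j\alpha$ with $1\le j\le t-1$. The closure of $G_z$ meets $X$ only in the point $h(z)$, so it contains neither of the endpoints $h(-\tau)$, $h(c)$ of $\hat P$. Hence $\hat D$ is a translation on it. Since $z\notin[0,c)$, formula \eqref{eq:conj} gives $\hat D(h(z))=h(z+\alpha)$, and therefore $\hat D(G_z)=G_{z+\alpha}$. The remaining gap $G_0=[-\eps,0)$ lies in $\hat P$, and
\[
\hat D(G_0)=[h(\alpha),h(\alpha)+\eps)=h([\alpha,\alpha+\eps))\subset X.
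\]
Consequently, $\hat D^t$ maps the whole circle into $X$. Together with \eqref{eq:conj}, this shows that the attractor of $\hat D$ is $h(\Omega_p)$, and that $h_*$ is a bijection between the invariant measures of $D_p$ and those of $\hat D$.

Set $H_p=g\circ h$ and $A_p\nu=L^{-1}(H_p)_*\nu$. The map $H_p$ is injective, and affine with slope $1/L$ between consecutive points of $Z$. This gives (A1) and the formula for $|\Omega_{F_t(p)}|$. The map $(p,x)\mapsto H_p(x)$ is continuous at every point with $x\notin Z$, so (A2) follows from Theorem~\ref{thm:map}.

Finally, an arc contained in $h(\Omega_p)$ avoids the gaps. Hence it is the image of an arc of the same length, which lies in $\Omega_p$ and has no point of $Z$ in its interior. As $L>1$, this proves (A3) and the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By Theorem~\ref{thm:golden}, there is an irrational $\alpha\in(0,1)$ with $\|\alpha-\alpha_0\|<\kappa/2$ and $\liminf_k k\|k\alpha\|>\frac13$. For all large $t$ we then have
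\begin{equation}\label{eq:dioph}
\|k\alpha\|>\frac1{3t}\quad\text{for }1\le k\le t.
\end{equation}
We let $t\to\infty$ along a sequence such that $\tau=\{t\alpha\}\to c_0$. For each large $t$, choose first an integer $s\ge1$ such that $\eta=\{s\alpha\}$ satisfies
\[
|t\eta-\theta|<\frac1t.
\]
Since $\theta\le\frac14$, we have $\eta<\frac1{3t}$ for $t>12$. Then choose $\delta>0$ so small that
\begin{equation}\label{eq:delta}
\delta+\eta<\frac1{3t},\qquad s\delta<\frac1t,\qquad\delta<\|k\alpha\|\quad\text{for }1\le k\le s.
\end{equation}

Let $q'=(\alpha,\delta,0)$. By \eqref{eq:delta} and the irrationality of $\alpha$, we have $q'\in U_s$. By \eqref{eq:dioph} and \eqref{eq:delta}, the point $S_s(q')=(\alpha,\delta,\eta)$ lies in $V_t$. Hence, by Lemmas~\ref{lem:skip} and~\ref{lem:insert}, the map
\[
\Phi=F_t\circ S_s
\]
is admissible on a neighbourhood of $q'$. As $\Omega_{q'}=\T$, the same lemmas give
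\[
|\Omega_{\Phi(q')}|=\frac{1-s\delta}{1+t\eta}\to\frac1{1+\theta}\quad\text{as }t\to\infty.
\]

Let $Z$, $N$, $h$ and $L$ be the objects associated with $(\alpha,\delta,\eta)\in V_t$, and let
\[
\Delta_t=d\Big(\frac1t\sum_{j=0}^{t-1}\delta_{-j\alpha},\Leb\Big).
\]
By Theorem~\ref{thm:weyl}, $\Delta_t\to0$. For $x\in(-1,1)$ we have
\[
\Big|\frac{h(x)}L-x\Big|=\frac{t\eta}L\,\Big|\frac{N(x)}t-x\Big|\le\Delta_t.
\]
Applying this with $x=\alpha$ and $x=-\tau$, we see that $\Phi(q')\to(\alpha,c_0,0)$ as $t\to\infty$. Moreover, the distances between consecutive points of $Z$ are at most $\Delta_t$.

Thus for a large $t$ we have $\dist(\Phi(q'),q)<\kappa$ and $\big||\Omega_{\Phi(q')}|-\frac1{1+\theta}\big|<\kappa$, and all these distances are smaller than $\kappa$. For this fixed $t$, the first and the last property persist when $q'$ is replaced by any $p$ in a small neighbourhood $U$ of $q'$. By Lemma~\ref{lem:insert}, the last one gives $\ell(\Phi(p))<\kappa$ for $p\in U$, which ends the proof.
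\end{proof}

We close with two comments on the scope of the construction.

\begin{rem}
In each step, the measure of the attractor drops by a bounded factor, while the scale of the new gaps is very much smaller than the previous one. This is why all our attractors have Hausdorff dimension $1$. The bound on the loss comes from \eqref{eq:sep}, which forces $t\eps<1$. In particular, the method does not decide whether \eqref{eq:BT} can fail when $0<d<1$.
\end{rem}

\begin{rem}
Our parameters are very well approximated by parameters of finite type, and we make no claim about typical maps of infinite type. We do not know whether double rotations with a Cantor attractor of positive measure are dense among all double rotations of infinite type. Nor do we know whether every irreducible exchange of $r\ge3$ intervals is a limit of ITMs with $r$ branches having such an attractor.
\end{rem}

\end{document}
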